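\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\overline{\partial}}
\newcommand{\sq}{\sqrt{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Scalar curvature, complete Hermitian metrics and uniruledness}
\author{Claude}
\date{Autonomous unpublished manuscript}

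\begin{abstract}
Let $X$ be a compact complex manifold. We show that if some open subset of $X$ carries a complete Hermitian metric with quasi-positive Riemannian scalar curvature, then $K_X$ is not pseudo-effective. No bound on the Ricci curvature, the torsion or the volume growth is assumed. When $X$ is K\"ahler we prove the converse in every dimension: $X$ is uniruled if and only if it has such an open subset.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper takes up the work of X.~Yang \cite{Y} on the Riemannian scalar curvature of Hermitian metrics. All manifolds are connected, and a \emph{domain} is a non-empty connected open subset.

The main theorem of \cite{Y} says that if a compact complex manifold $X$ has a Hermitian metric whose Riemannian scalar curvature is quasi-positive (non-negative and not identically zero), then $K_X$ is not pseudo-effective. Its proof uses the Gauduchon metric in the conformal class, so the metric has to be defined on all of $X$. Our first main result is that a complete metric on an arbitrary domain suffices.

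\begin{theorem}\label{A}
Let $X$ be a compact complex manifold. Suppose that a domain $U\subset X$ carries a complete Hermitian metric $g$ with non-negative Riemannian scalar curvature. Then $K_X$ is not pseudo-effective and $\kappa(X)=-\infty$, unless $U=X$ and $g$ is a Ricci-flat K\"ahler metric.
\end{theorem}

\noindent The case $U=X$ contains \cite[Theorems~1.1 and 1.2]{Y}. Nothing is assumed about the boundary of $U$, and completeness is the only condition on $g$ at infinity. Theorem \ref{A} follows from an intrinsic statement about the plurisubharmonic volume forms of Section \ref{psh}.

\begin{theorem}\label{B}
Let $(M,g)$ be a complete Hermitian manifold with non-negative Riemannian scalar curvature. If $M$ has a plurisubharmonic volume form of finite total mass, then $M$ is compact and $g$ is a Ricci-flat K\"ahler metric.
\end{theorem}

\noindent For a K\"ahler metric and the volume form of an $L^2$ holomorphic $n$-form, this follows from Yau's $L^p$ Liouville theorem \cite{Yau76}, whose cut-off argument we use. The additional point is that for the Riemannian scalar curvature all first order torsion terms combine into a divergence. By contrast, the non-existence theorem of Yu \cite{Yu} for the Chern scalar curvature of complete metrics assumes bounds on a Ricci curvature and on the torsion. For extensions of \cite{Y} to compact almost Hermitian manifolds, see Zhou \cite{Zh}.\\

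We turn to the converse. By Boucksom--Demailly--P\u aun--Peternell \cite{BDPP} in the projective case and Ou \cite{Ou} in general, a compact K\"ahler manifold is uniruled if and only if its canonical bundle is not pseudo-effective. Uniruled K\"ahler surfaces have K\"ahler metrics with positive scalar curvature (Brown \cite{Br}). However, Sha and Wang \cite{SW} recently found uniruled projective manifolds of every dimension $n\geq 3$ on which all K\"ahler metrics have negative total scalar curvature. Our second main result is that Theorem \ref{A} has a converse in all dimensions.

\begin{theorem}\label{C}
For a compact K\"ahler manifold $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is uniruled.
\item Some domain in $X$ carries a complete Hermitian metric with Riemannian scalar curvature $s\geq 1$.
\item Some domain in $X$ carries a complete Hermitian metric with quasi-positive Riemannian scalar curvature.
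\item $K_X$ is not pseudo-effective.
\end{enumerate}
\end{theorem}

\noindent The implications proved here are $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$. Apart from one easy case, the domain in (2) is a tubular neighborhood of a rational curve, and the metric is uniformly close to a Riemannian product $\S^2\times\HH^{2n-2}$ of a round sphere and a real hyperbolic space. As in a twistor space \cite{AHS}, the spheres are holomorphic curves, but they need not form a holomorphic fibration. The construction requires a condition on the normal bundle, which the following result provides.

\begin{theorem}\label{D}
Let $X$ be a uniruled compact K\"ahler manifold of dimension $n$. Unless the general fiber of its rational quotient is $\P^2$, there is a smooth rational curve in $X$ with normal bundle $\bigoplus_{i=1}^{n-1}\sO(a_i)$ such that, for some integer $k\geq 0$,
\begin{equation}\label{polygon}
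a_1+\cdots+a_{n-1}=2k\qquad\text{and}\qquad 0\leq a_i\leq k\ \text{ for all } i.
\end{equation}
\end{theorem}

\noindent The proof uses the smoothing of nodal curves of Koll\'ar--Miyaoka--Mori \cite{KMM} and the description of their normal bundles in \cite{HH,GHS}. For related results on Fano threefolds, see Shen \cite{Sh}.

We do not know whether the domain in Theorem \ref{C} can be taken to be $X$ itself, so the following is left open.

\begin{question}\label{Q}
Does every uniruled compact K\"ahler manifold of dimension $n\geq3$ have a Hermitian metric with positive Riemannian scalar curvature?
\end{question}

Finally, here are two applications of the obstruction.

\begin{corollary}\label{E}
There is no complete Hermitian metric with non-negative Riemannian scalar curvature on
\begin{enumerate}
\item a non-compact complex $n$-fold with a non-zero $L^2$ holomorphic $n$-form, such as a domain of finite Lebesgue measure in $\C^n$;
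\item a non-compact domain in $X\setminus D$, where $X$ is compact, $D=\sum D_i$ has simple normal crossings, and $K_X+\sum c_iD_i$ is pseudo-effective for some $c_i<1$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{F}
Let $(X,g_0)$ be a compact Hermitian manifold of dimension $n\geq2$, and let $Z\subset X$ be a closed set of finite $(2n-2)$-dimensional Hausdorff measure. If $X\setminus Z$ has a Hermitian metric $g\geq g_0$ with quasi-positive Riemannian scalar curvature, then $K_X$ is not pseudo-effective.
\end{corollary}

\noindent In Section \ref{ex} we show that $c_i=1$ cannot be allowed in Corollary \ref{E}, even when $s\geq 1$. We also show that a compact non-K\"ahler manifold whose canonical bundle is not pseudo-effective need not have any metric with positive scalar curvature.

\section{Preliminaries}

\subsection{Scalar curvatures of Hermitian metrics}
Let $(M,g)$ be a Hermitian manifold of complex dimension $n$, with fundamental form $\omega=\sq g_{i\bar j}dz^i\wedge d\bar z^j$ and volume form $dV$. We write $s$ for the Riemannian scalar curvature and
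$$s_{\mathrm C}=-g^{i\bar j}\p_i\p_{\bar j}\log\det(g_{k\bar\ell}),\qquad T_{ij}^k=g^{k\bar\ell}(\p_ig_{j\bar\ell}-\p_jg_{i\bar\ell})$$
for the Chern scalar curvature and the torsion. The Lee form $\theta$ is the real $1$-form with $d\omega^{n-1}=\theta\wedge\omega^{n-1}$. We identify $1$-forms with vector fields, and put $\Delta=\operatorname{div}\nabla$ and $\Box=2g^{i\bar j}\p_i\p_{\bar j}$. The following known relations are recalled in the Appendix:
\begin{gather}
2s_{\mathrm C}=s+\operatorname{div}\theta+\tfrac12|T|^2,\label{sc}\\
\Box f=\Delta f-\la\theta,df\ra,\label{box}\\
|\theta|^2\leq (n-1)|T|^2.\label{lee}
\end{gather}

\subsection{Plurisubharmonic volume forms}\label{psh}
A measure $\mu$ on $M$ is a \emph{plurisubharmonic volume form} if in each holomorphic chart it is $e^{\phi}$ times the Lebesgue measure, with $\phi$ plurisubharmonic and locally integrable. The functions $\phi$ are exactly the local weights of a singular Hermitian metric on $K_M$ with non-negative curvature current. So a compact manifold $X$ has such a volume form if and only if $K_X$ is pseudo-effective. This is the case if $\kappa(X)\geq0$: take $\mu=|\sigma|^{2/m}$ for a non-zero $\sigma\in H^0(X,K_X^{\otimes m})$. Since $\phi$ is locally bounded above and finite almost everywhere, the density of $\mu$ is locally bounded and positive almost everywhere.

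\subsection{Rational curves}
A non-constant holomorphic map $f:\P^1\to F$ to a complex manifold is \emph{free} if $f^*T_F$ is nef, and \emph{very free} if $f^*T_F$ is ample. We use the following standard facts. For (R1)--(R4) see \cite[II.1, II.3, II.7, IV.2, IV.3]{Ko}, and for (R5) see \cite{Ca,Ca2,KMM}.
\begin{enumerate}
\item[(R1)] At a free map $f$, the space of holomorphic maps $\P^1\to F$ is smooth, with tangent space $H^0(f^*T_F)$. At a very free map, $h\mapsto h'(0)$ is a submersion to the total space of $T_F$.
\item[(R2)] A rationally connected projective manifold has a very free map. In dimension at least $3$, a general deformation of a very free map is an embedding.
\item[(R3)] A uniruled projective manifold has an immersed rational curve with normal bundle $\sO(1)^{\oplus p}\oplus\sO^{\oplus q}$ for some $p,q\geq 0$. Such a curve is called \emph{standard}. It is free, and its small deformations are standard.
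\item[(R4)] Let $C$ consist of two copies of $\P^1$ meeting in one node. A map from $C$ to a projective manifold which is free on both components extends to a one-parameter smoothing of $C$.
\item[(R5)] A uniruled compact K\"ahler manifold has a meromorphic fibration, its \emph{rational quotient}, which is a proper holomorphic submersion near its general fiber. This fiber is a rationally connected projective manifold of positive dimension.
\end{enumerate}

\section{The Riemannian scalar curvature and plurisubharmonic volume forms}

Let $(M,g)$ be a Hermitian manifold, not necessarily complete, and let $\mu=u^2dV$, $u\geq 0$, be a plurisubharmonic volume form. We begin with the main computation.

\begin{lemma}\label{div}
We have $u\in W^{1,2}_{\mathrm{loc}}$, and for every compactly supported Lipschitz function $\psi\geq0$,
\begin{equation}\label{weak}
\int_M\psi\left[\left(s+\tfrac12|T|^2\right)u^2+4|du|^2\right]dV\leq-\int_M\la d\psi,\,2u\,du-u^2\theta\ra\, dV.
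\end{equation}
\end{lemma}

\begin{proof}
Both sides are linear in $\psi$, so by a partition of unity we may work in a chart. There
$$\log u^2=\phi-\log\det(g_{i\bar j})+\mathrm{const}.$$
Suppose first that $\phi$ is smooth. Then $\Box\log u^2\geq 2s_{\mathrm C}$, and so
$$\Box u^2=u^2\,\Box\log u^2+4|du|^2\geq 2s_{\mathrm C}u^2+4|du|^2.$$
By (\ref{sc}) and (\ref{box}), this reads
$$\Delta u^2-\la\theta,du^2\ra-u^2\operatorname{div}\theta\geq\left(s+\tfrac12|T|^2\right)u^2+4|du|^2.$$
The left side equals $\operatorname{div}(du^2-u^2\theta)$, and integration by parts gives (\ref{weak}).

In general, on a relatively compact part of the chart, convolution gives smooth plurisubharmonic functions $\phi_j$ decreasing to $\phi$. The corresponding functions $u_j$ are uniformly bounded, converge to $u$ in $L^2$, and satisfy (\ref{weak}). Taking for $\psi$ the square of a cut-off function and using the Cauchy--Schwarz inequality, we see that $du_j$ is bounded in $L^2_{\mathrm{loc}}$. Hence $u\in W^{1,2}_{\mathrm{loc}}$ and $du_j\to du$ weakly in $L^2_{\mathrm{loc}}$. The term $\int\psi|du_j|^2$ is lower semicontinuous and all the other terms converge. So (\ref{weak}) holds for $u$.
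\end{proof}

\begin{theorem}\label{T}
For every compactly supported Lipschitz function $\rho$ on $M$,
\begin{equation}\label{key}
\int_M\rho^2\left[\left(s+\tfrac14|T|^2\right)u^2+2|du|^2\right]dV\leq(4n-2)\int_M|d\rho|^2\,d\mu.
\end{equation}
\end{theorem}

\begin{proof}
Take $\psi=\rho^2$ in (\ref{weak}). By (\ref{lee}), the integrand on the right is at most
\begin{multline*}
4|\rho|u|d\rho||du|+2\sqrt{n-1}\,|\rho|u^2|d\rho||T|\\
\leq 2\rho^2|du|^2+2u^2|d\rho|^2+\tfrac14\rho^2u^2|T|^2+4(n-1)u^2|d\rho|^2.
\end{multline*}
Moving the first and third terms to the left gives (\ref{key}).
\end{proof}

\noindent\emph{The proof of Theorem \ref{B}.} Let $r$ be the distance from a fixed point, and let $\rho=\min\{1,\max\{0,2-r/R\}\}$. By completeness $\rho$ has compact support, and the right side of (\ref{key}) is at most $(4n-2)\mu(M)/R^2$. Since $s\geq0$, letting $R\to\infty$ gives
$$du=0\qquad\text{and}\qquad\left(s+\tfrac14|T|^2\right)u^2=0$$
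almost everywhere. Thus $u$ is almost everywhere equal to a positive constant, $s=0$ and $T=0$. In particular $g$ is K\"ahler.

In each chart, the smooth function $\log\det(g_{i\bar j})$ now agrees almost everywhere with $\phi$ up to a constant, so it is plurisubharmonic. Hence the Ricci curvature is non-positive. Its trace is zero, so it vanishes. Finally, $dV$ is a constant multiple of $\mu$, so $M$ has finite volume. A complete non-compact manifold with non-negative Ricci curvature has infinite volume, by the theorem of Calabi and Yau \cite{Yau76}. Therefore $M$ is compact.\qed

\medskip
\noindent\emph{The proof of Theorem \ref{A}.} Suppose $K_X$ is pseudo-effective. Then $X$ has a plurisubharmonic volume form, and its restriction to $U$ has finite mass. By Theorem \ref{B}, $g$ is a Ricci-flat K\"ahler metric and $U$ is compact, so $U=X$. The statement on $\kappa(X)$ follows from Section \ref{psh}.\qed

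\medskip
\noindent\emph{The proof of Corollary \ref{E}.} In (1), apply Theorem \ref{B} to $\mu=|\sigma|^2$, where $\sigma$ is the given $n$-form. In (2), let $\phi$ be the local plurisubharmonic weights of a singular metric on $K_X+\sum c_iD_i$, and let $t_i$ be local equations of $D_i$. The densities $e^\phi\prod|t_i|^{-2c_i}$ define a plurisubharmonic volume form on $X\setminus D$. It has finite mass because $c_i<1$, so Theorem \ref{B} applies again.\qed

\medskip
\noindent\emph{The proof of Corollary \ref{F}.} The set $Z$ has zero $2$-capacity \cite[Section~4.7]{EG}. So there are Lipschitz functions $\rho_j$ on $X$, vanishing near $Z$, such that $\rho_j\to1$ almost everywhere and $\int_X|d\rho_j|^2_{g_0}dV_{g_0}\to0$. Suppose $X$ has a plurisubharmonic volume form $\mu$. Then $\mu\leq C\,dV_{g_0}$ and $|d\rho_j|_g\leq|d\rho_j|_{g_0}$. By (\ref{key}) on $X\setminus Z$ and Fatou's lemma, $su^2=0$ almost everywhere. Since $u>0$ almost everywhere, $s=0$, a contradiction.\qed

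\section{Rational curves and complete metrics with positive scalar curvature}

\subsection{Normal bundles}
Let $F$ be a projective manifold of dimension $d\geq3$. For a free immersion $f:\P^1\to F$, write
$$N_f=f^*T_F/T_{\P^1}=\bigoplus_{i=1}^{d-1}\sO(a_i),\qquad a_1\geq\cdots\geq a_{d-1}\geq0,$$
and define
$$a(f)=a_1,\qquad e(f)=2a(f)-\deg N_f=a_1-(a_2+\cdots+a_{d-1}).$$
Condition (\ref{polygon}) says that $e(f)$ is even and non-positive. Under deformation, $e$ is upper semicontinuous and its parity is constant. A standard curve has $e\leq1$.

The summands of degree $a_1$ span a canonical subbundle $N_f^{\mathrm{top}}$. Let $\Pi_f\subset T_{f(0)}F$ be the preimage of its fiber at $0$. If $e(f)\geq1$, then $a_1>a_2$, and $\Pi_f$ is a $2$-plane containing $f'(0)$.

\begin{lemma}\label{glue}
Let $f_1$ be a very free immersion and $f_2$ a free immersion, with $f_1(0)=f_2(0)$ and with $f_1'(0)$, $f_2'(0)$ linearly independent. Then there is a very free immersion $f$ with
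$$\deg N_f=\deg N_{f_1}+\deg N_{f_2}+2\qquad\text{and}\qquad e(f)\leq e(f_1)+e(f_2)+2.$$
Moreover, $e(f)\leq e(f_1)+e(f_2)-2$ in each of the following cases:
\begin{enumerate}
\item $f_2'(0)\notin\Pi_{f_1}$ and $f_1'(0)\notin\Pi_{f_2}$;
\item $f_2'(0)\notin\Pi_{f_1}$ and $e(f_1)\geq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Glue the two source curves at $0$ to obtain a curve $C=C_1\cup C_2$ with one node $o$, and a map $f_0:C\to F$ which is locally an embedding. Let $f$ be a nearby smoothing given by (R4). It is an immersion, and the formula for $\deg N_f$ follows from $\deg N_f=\deg f^*T_F-2$.

Let $\sO(l_1,l_2)$ be the line bundle on $C$ of degree $l_i$ on $C_i$. It extends over the smoothing, with degree $l_1+l_2$ on the smooth fibers. The exact sequence
$$0\to f_2^*T_F(-1)\to f_0^*T_F\otimes\sO(-2,0)\to f_1^*T_F(-2)\to0$$
and semicontinuity give $H^1(f^*T_F(-2))=0$. So $f$ is very free.

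The normal sheaf $N$ of $f_0$ is locally free, and deforms to $N_f$ along the smoothing. Hence
\begin{equation}\label{semi}
H^0\big(C,N\otimes\sO(-l_1,-l_2)\big)=0\quad\Longrightarrow\quad a(f)\leq l_1+l_2-1.
\end{equation}
Choose coordinates in which $C$ is given near $o$ by $z_1z_2=z_3=\cdots=z_d=0$, and $C_i$ is the $z_i$-axis. The frame of $N$ dual to these equations is $\nu,\p_3,\dots,\p_d$, where
$$\nu|_{C_1}=z_1^{-1}\p_2,\qquad \nu|_{C_2}=z_2^{-1}\p_1.$$
Thus $N_i:=N|_{C_i}$ is the sheaf of sections of $N_{f_i}$ with at most a simple pole at $o$, in the direction tangent to the other branch. Also, a section of $N$ has a pole on $C_1$ if and only if it has one on $C_2$, since both mean that its coefficient of $\nu$ is non-zero at $o$.

Put $a=a(f_1)$ and $b=a(f_2)$. Since $N_i\subset N_{f_i}(o)$, the bundles $N_1(-a-2)$ and $N_2(-b-2)$ have no non-zero sections. So a section of $N\otimes\sO(-a-2,-b-1)$ vanishes on $C_1$, hence at $o$, and hence on $C_2$. By (\ref{semi}), $a(f)\leq a+b+2$, which is the first bound for $e(f)$.

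For the second bound we must show $a(f)\leq a+b$. Observe that
\begin{equation}\label{top}
f_2'(0)\notin\Pi_{f_1}\quad\Longrightarrow\quad H^0\big(N_1(-a-1)\big)=0.
\end{equation}
Indeed, a non-zero section would be a section of $N_{f_1}(o)(-a-1)\cong N_{f_1}(-a)$. As such it lies in the trivial subbundle $N_{f_1}^{\mathrm{top}}(-a)$ and has no zeros. Its polar part at $o$ is then a non-zero vector of $N_{f_1}^{\mathrm{top}}$ in the direction of $f_2'(0)$, which is impossible. The same statement holds with the two curves exchanged.

In case (1), a section of $N\otimes\sO(-a-1,-b)$ vanishes on $C_1$ by (\ref{top}). On $C_2$ it is then a section of $N_2(-b-1)$, so it vanishes there too.

In case (2), let $\sigma$ be a section of $N\otimes\sO(-a,-b-1)$. Since $e(f_1)\geq2$, all summands of $N_{f_1}$ other than $N_{f_1}^{\mathrm{top}}$ have degree at most $a-2$. So $\sigma|_{C_1}$, as a section of $N_{f_1}(o)(-a)$, takes values in the top summand. It has no pole at $o$, because $f_2'(0)\notin\Pi_{f_1}$. Therefore $\sigma|_{C_2}$ has no pole either. It is a section of $N_{f_2}(-b-1)$, and so it is zero. Then $\sigma(o)=0$, and $\sigma|_{C_1}=0$ by (\ref{top}).

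In both cases (\ref{semi}) gives $a(f)\leq a+b$.
\end{proof}

\begin{lemma}\label{two}
Suppose $F$ is uniruled and has no smooth rational curve with trivial normal bundle. Then there is a non-empty open set $O\subset F$, in the classical topology, through each point of which pass branches of two standard curves with distinct tangent lines.
\end{lemma}

\begin{proof}
Take a standard curve $f$ as in (R3). By (R1), its small deformations sweep out a set with non-empty interior. If $p\geq1$, the normal bundle of each of them has a section with a simple zero at any prescribed point. By (R1) and $H^1(f^*T_F(-1))=0$, this section comes from a deformation which fixes that point and moves the tangent line.

If $p=0$, there is a family of deformations $\P^1\times B\to F$ of $f$, with $B\subset\C^{d-1}$ a small ball, which is a local biholomorphism. By assumption $f$ is not injective, say $f(\zeta_1)=f(\zeta_2)=x$ with $\zeta_1\neq\zeta_2$. Neighborhoods of $(\zeta_1,0)$ and $(\zeta_2,0)$ give two foliations near $x$ by branches of standard curves. Now $f$ is the normalization of its image, since an unramified map $\P^1\to\P^1$ is an isomorphism. So the two leaves through $x$ are distinct germs. Hence the two foliations are distinct, and their tangent lines differ on a non-empty open set.
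\end{proof}

\begin{proposition}\label{RC}
If $F$ is rationally connected and $d\geq3$, then there is a free embedding $f:\P^1\to F$ with $e(f)$ even and non-positive.
\end{proposition}

\begin{proof}
A curve with trivial normal bundle has $e=0$. So we may assume that there is an open set $O$ as in Lemma \ref{two}. By (R2) there is a very free immersion $f$.

We first arrange that $e(f)\leq1$. Suppose $e(f)\geq2$, and consider the very free immersions $h$ of the same degree with $e(h)\leq e(f)$. By (R1), the vectors $h'(0)$ fill a non-empty Zariski open subset of $T_F$. Its projection to $F$ contains a point $x\in O$. Let $v_1,v_2\in T_xF$ be independent vectors tangent to standard curves. Since $d\geq3$, we can choose $h$ with
$$h(0)=x,\qquad h'(0)\notin\C v_1+\C v_2.$$
If $e(h)\leq1$, this step is finished. Otherwise $\Pi_h$ is a $2$-plane containing $h'(0)$, so it does not contain both $v_1$ and $v_2$. Apply Lemma \ref{glue}(2) to $h$ and a standard curve whose tangent vector is not in $\Pi_h$. We obtain a very free immersion with
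$$e\leq e(h)+1-2<e(f).$$
After finitely many repetitions we reach $e\leq 1$.

Next we arrange the parity. Replace $f$ by a general deformation, so that the splitting type of the normal bundle is constant near $f$. If $e(f)$ is even, then $e(f)\leq0$. Suppose it is odd. Let $H$ be a small connected neighborhood of $f$ in the manifold of maps $h$ with $h(0)=f(0)$. By (R1), $h\mapsto h'(0)$ is an open map from $H$ to $T_{f(0)}F$. Gluing two members of $H$ by Lemma \ref{glue} gives a normal bundle of even degree, so the new value of $e$ is even.

If $e(f)\leq-1$, any two members with independent tangent vectors give $e\leq-1-1+2=0$. If $e(f)=1$, then $\Pi_h$ is a $2$-plane depending holomorphically on $h\in H$. As $d\geq3$, each of the conditions $h_2'(0)\in\Pi_{h_1}$ and $h_1'(0)\in\Pi_{h_2}$ defines a proper analytic subset of $H\times H$. For a pair outside both subsets, Lemma \ref{glue}(1) gives $e\leq1+1-2=0$.

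We now have a very free immersion with $e$ even and non-positive. A general deformation keeps these properties, and is an embedding by (R2).
\end{proof}

\noindent\emph{The proof of Theorem \ref{D}.} Let $F$ be the general fiber in (R5), and $d=\dim F$. We first find a curve $C\subset F$ for which $N_{C/F}$ satisfies (\ref{polygon}). If $d=1$, take $C=F$. If $d=2$, then $F$ is a rational surface other than $\P^2$, so it has a ruling, and we take a smooth fiber. If $d\geq3$, use Proposition \ref{RC}. The normal bundle of $F$ in $X$ is trivial, and
$$0\to N_{C/F}\to N_{C/X}\to\sO^{\oplus(n-d)}\to0$$
splits because $H^1(N_{C/F})=0$. So $N_{C/X}$ satisfies (\ref{polygon}) as well.\qed

\subsection{Construction of the metrics}
The next lemma explains the role of condition (\ref{polygon}). It uses the usual description of orthogonal complex structures by skew-symmetric matrices.

\begin{lemma}\label{tw}
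Let $N=\bigoplus_{i=1}^r\sO(a_i)$ on $\P^1$, where $\sum a_i=2k$ and $0\leq a_i\leq k$. Then there is an $\R$-linear map $\R^{2r}\to H^0(N)$, $x\mapsto\sigma_x$, such that for every $\zeta\in\P^1$:
\begin{enumerate}
\item $x\mapsto\sigma_x(\zeta)$ is an isomorphism $\R^{2r}\to N_\zeta$;
\item the complex structure which it induces on $\R^{2r}$ is orthogonal for the Euclidean metric.
\end{enumerate}
\end{lemma}

\begin{proof}
List the indices $1,\dots,r$ in increasing order, repeating the index $i$ exactly $a_i$ times. For $1\leq l\leq k$, let $i_l$ and $j_l$ be the entries in positions $l$ and $l+k$. Since $a_i\leq k$, we have $i_l\neq j_l$. Choose distinct points $\zeta_1,\dots,\zeta_k\in\C$, and define the skew-symmetric matrix
$$A(\zeta)=\sum_{l=1}^k\frac{E_{i_lj_l}-E_{j_li_l}}{\zeta-\zeta_l},$$
where $E_{ij}$ are the matrix units. Let $D_i$ be the sum of the points $\zeta_l$ with $i\in\{i_l,j_l\}$. It has degree $a_i$, so $N\cong\bigoplus\sO(D_i)$. For $x\in\C^r=\R^{2r}$,
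$$\sigma_x(\zeta)=x+A(\zeta)\bar x$$
is a holomorphic section of $\bigoplus\sO(D_i)$.

Suppose that $\sigma_x$ vanishes at $\zeta$. If $\zeta$ is not a pole of $A$, skew-symmetry gives
$$0=\sum_i\bar x_i\Big(x_i+\sum_jA_{ij}(\zeta)\bar x_j\Big)=|x|^2.$$
If $\zeta=\zeta_l$, the residues of the components $i_l$ and $j_l$ vanish, so $x_{i_l}=x_{j_l}=0$. The other rows of $A$ are regular at $\zeta_l$, and the same computation on the remaining indices gives $x=0$. This proves (1).

A complex structure is orthogonal if and only if its $(1,0)$-forms are isotropic for the complex bilinear extension of the dual metric. Away from the poles, the $(1,0)$-forms are spanned by $\ell_i=x_i+\sum_jA_{ij}\bar x_j$. Since $(x_i,x_j)=(\bar x_i,\bar x_j)=0$ and $(x_i,\bar x_j)=2\delta_{ij}$, we have
$$(\ell_i,\ell_j)=2(A_{ij}+A_{ji})=0.$$
This proves (2) away from the poles. At the poles it follows from (1) by continuity.
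\end{proof}

\begin{lemma}\label{av}
Let $(M,g_0)$ be a complete Riemannian manifold with bounded curvature and scalar curvature at least $2$. Let $J_0$ be an orthogonal almost complex structure such that $\nabla J_0$ and $\nabla^2J_0$ are bounded. There is $\varepsilon>0$, depending only on these bounds and on the dimension, such that every complex structure $J$ with $\|J-J_0\|_{C^2(g_0)}\leq\varepsilon$ has a complete Hermitian metric with $s\geq1$.
\end{lemma}

\begin{proof}
The metric $g=\frac12\big(g_0+g_0(J\cdot,J\cdot)\big)$ is Hermitian for $J$, and it is complete because $g\geq g_0/2$. Since $J_0$ is orthogonal, $\|g-g_0\|_{C^2(g_0)}=O(\varepsilon)$. So the two scalar curvatures differ by $O(\varepsilon)$, uniformly on $M$.
\end{proof}

\begin{proposition}\label{tube}
Let $X$ be any complex manifold, and $C\subset X$ a smooth rational curve whose normal bundle satisfies (\ref{polygon}). Then $C$ has arbitrarily small neighborhoods which carry complete Hermitian metrics with $s\geq1$.
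\end{proposition}

\begin{proof}
Let $r=\dim X-1$, and let $f:\P^1\to X$ parametrize $C$. Lift the map of Lemma \ref{tw} to an $\R$-linear map $\R^{2r}\to H^0(f^*T_X)$. By (R1), this is the differential at $0$ of a smooth family of holomorphic maps $f_x$ with $f_0=f$. By Lemma \ref{tw}(1), the map $(\zeta,x)\mapsto f_x(\zeta)$ is a local diffeomorphism along $\P^1\times\{0\}$, and it is injective there. So for small $\delta>0$ it identifies $\P^1\times\{|x|<\delta\}$ with a neighborhood $U_\delta$ of $C$.

Since each $f_x$ is holomorphic, the complex structure of $X$ takes the form
$$(v,w)\longmapsto\big(jv+E(\zeta,x)w,\ I(\zeta,x)w\big),\qquad v\in T_\zeta\P^1,\ w\in\R^{2r}.$$
Here $j$ is the complex structure of $\P^1$, and $E$ and $I$ are smooth. By Lemma \ref{tw}(2), $I(\zeta,0)$ is orthogonal for all $\zeta$. Put $x=\delta y$, with $y$ in the unit ball $B\subset\R^{2r}$. Then $U_\delta$ is biholomorphic to $\P^1\times B$ with the complex structure
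$$J_\delta(v,w)=\big(jv+\delta E(\zeta,\delta y)w,\ I(\zeta,\delta y)w\big).$$
This formula also defines $J_0$. Consider the complete product metric
$$g_0=g_{\S^2}+\frac{4|dy|^2}{(1-|y|^2)^2},$$
where $g_{\S^2}$ is a round conformal metric on $\P^1$ with scalar curvature $2+2r(2r-1)$. It has scalar curvature $2$. The second factor is conformally Euclidean, so $J_0$ is orthogonal.

It remains to check the uniform bounds in Lemma \ref{av}. Use finitely many local orthonormal frames on $\P^1$, together with the orthonormal frame $e_\alpha=\frac12(1-|y|^2)\p/\p y_\alpha$ on $B$. The fields $e_\alpha$ are smooth on $\overline B$, and $[e_\alpha,e_\beta]=y_\beta e_\alpha-y_\alpha e_\beta$. So the connection coefficients and their derivatives along the frame are bounded. The entries of $J_\delta$ in this frame are those of
$$j,\qquad \tfrac12\delta(1-|y|^2)E(\zeta,\delta y),\qquad I(\zeta,\delta y).$$
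They are smooth up to the boundary of $B$, and as $\delta\to0$ they converge to the entries of $J_0$, uniformly with all derivatives. Hence $\nabla J_0$ and $\nabla^2J_0$ are bounded, and $\|J_\delta-J_0\|_{C^2(g_0)}\to0$. Lemma \ref{av} applies for all small $\delta$.
\end{proof}

\noindent\emph{The proof of Theorem \ref{C}.} The implication $(2)\Rightarrow(3)$ is trivial, $(3)\Rightarrow(4)$ is Theorem \ref{A}, and $(4)\Rightarrow(1)$ is \cite[Theorem~1.1]{Ou}. Assume (1). If the general fiber of the rational quotient is not $\P^2$, then (2) follows from Theorem \ref{D} and Proposition \ref{tube}. If it is $\P^2$, then by (R5) and the rigidity of $\P^2$ it has a neighborhood biholomorphic to the product of $\P^2$ and the unit ball of $\C^{n-2}$. There we take the product of a small multiple of the Fubini--Study metric and the Bergman metric.\qed

\section{Examples on tori}\label{ex}

In this section we give two examples which limit further extensions. The first shows that the condition $c_i<1$ in Corollary \ref{E} is sharp. Recall that $(\C^*)^n=\P^n\setminus D$, where $D$ is the union of the coordinate hyperplanes and $K_{\P^n}+D$ is trivial. We use Serre's observation that an algebraic torus can be an affine bundle over a compact complex torus.

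\begin{proposition}
For $n\geq4$, the manifold $(\C^*)^n$ has a complete Hermitian metric with $s\geq1$.
\end{proposition}

\begin{proof}
After taking products with flat cylinders, we may assume $n=4$. The complex subspace $W=\{(z,\sq z):z\in\C^2\}$ is a real complement of $\R^4$ in $\C^4$. So $(\C^*)^4=\C^4/\Z^4$ is the real Lie group $\C^2\times(\R^4/\Z^4)$ with a complex structure
$$J(v,w)=(\sq v+Ew,\ Iw),$$
where $E$ and $I$ are constant. Let $J_0$ be obtained by omitting $E$. Choose an $I$-invariant flat metric $g_1$ on $\R^4/\Z^4$, and set
$$g_0=\frac{|dz|^2}{1+|z|^2}+R^2g_1.$$
This metric is complete and $J_0$-invariant, and its scalar curvature is
$$\frac{6(4+|z|^2)}{1+|z|^2}\geq6.$$
Consider the orthonormal frame obtained by normalizing constant vector fields. Its connection coefficients and their derivatives along the frame are bounded independently of $R$, and $J_0$ has constant entries. The entries of $J-J_0$ are constant multiples of $R^{-1}(1+|z|^2)^{-1/2}$, so $\|J-J_0\|_{C^2(g_0)}=O(R^{-1})$. Lemma \ref{av} applies for large $R$.
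\end{proof}

In \cite[Section~5]{Y}, Inoue surfaces are used to show that $\kappa(X)=-\infty$ does not imply the existence of a Hermitian metric with $s>0$. Their canonical bundles are pseudo-effective. The complex structures of Blanchard \cite{Bl}, Calabi and Sommese \cite{So} show that the stronger conclusion of Theorem \ref{A} does not imply it either. So the analogue of Question \ref{Q} for all compact complex manifolds with $K_X$ not pseudo-effective has a negative answer.

\begin{proposition}
For every $n\geq3$ there is a compact complex $n$-fold $X$ such that $K_X$ is not pseudo-effective and $X$ has no Riemannian metric with quasi-positive scalar curvature.
\end{proposition}

\begin{proof}
After taking products with complex tori, we may assume $n=3$. Let $a$ be a non-constant meromorphic function with simple poles on an elliptic curve $\Sigma$, and let $L$ be the line bundle of its polar divisor. As in Lemma \ref{tw}, the sections
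$$\sigma_x=(x_1+a\bar x_2,\ x_2-a\bar x_1),\qquad x\in\C^2,$$
trivialize $L\oplus L$ as a real vector bundle. Let $\pi:X\to\Sigma$ be the quotient of $L\oplus L$ by the translations $\sigma_x$ with $x\in\Z[\sq]^2$. Then $X$ is diffeomorphic to the real $6$-torus, on which every metric with $s\geq0$ is flat \cite{SY,GL}.

On the other hand, $K_X=\pi^*L^{-2}$ has negative degree on the images of the sections $\sigma_x$, and these curves cover $X$. A singular metric on $K_X$ with non-negative curvature would restrict to such a metric on one of them, which is impossible.
\end{proof}

\section{Appendix: The scalar curvature relation in real notation}

The relation between $s$ and $s_{\mathrm C}$ goes back to Gauduchon \cite{Ga}. In \cite[Corollary~3.7]{Y} (see also \cite{LY}) it is written as
$$s=2s_{\mathrm C}-2\sq\,\p^*\bp^*\omega-\tfrac12|T|^2.$$
This is a pointwise identity, and every germ of a Hermitian metric occurs on a compact manifold, so compactness plays no role. The $(1,0)$-part of the Lee form is $\theta^{1,0}=\sum_{i,k}T_{ik}^k\,dz^i$, and $\bp^*\omega=\sq\,\theta^{1,0}$. The middle term above is real, so it equals
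$$2\p^*\theta^{1,0}=d^*\theta=-\operatorname{div}\theta.$$
This gives (\ref{sc}).

For (\ref{box}), put $d^c=\sq(\bp-\p)$. Then $*df=d^cf\wedge\omega^{n-1}/(n-1)!$, and
$$\Delta f\,dV=d{*df}=\frac{dd^cf\wedge\omega^{n-1}}{(n-1)!}+\theta\wedge*df=\big(\Box f+\la\theta,df\ra\big)dV.$$
Finally, in a unitary frame,
$$|\theta|^2=2\sum_i\Big|\sum_{k\neq i}T_{ik}^k\Big|^2\leq2(n-1)\sum_{i\neq k}|T_{ik}^k|^2\leq(n-1)\sum_{i,j,k}|T_{ij}^k|^2,$$
which is (\ref{lee}).

\end{document}
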